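\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ness}{\rho_{\rm ness}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Domain wall steady state of the strongly interacting Bose Hubbard chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nonequilibrium steady state of the Bose Hubbard chain between two unequal Lindblad reservoirs at strong interaction. The chain has $n$ sites with $K$ levels each. At high density, and for any fixed ratio of the reservoir densities, we prove that the steady state approaches a product state in trace norm. Each half of the chain is in equilibrium with its own reservoir, so the density profile is a step. The current is of exact order $K^{-\lfloor n/2\rfloor}$. For fixed $K\ge 6$ and small bias we prove that, in the limit of infinite interaction, the current decays exponentially with $n$ and the profile is flat on at least of order $n/\log n$ sites at each end. The linear profile seen numerically at moderate interaction is thus absent in both regimes. The proofs are based on entropy production and require no assumption of local equilibrium.
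\end{abstract}

\maketitle

\section{Introduction}

Arrays of superconducting circuits realize the Bose Hubbard chain with engineered gain and loss \cite{ma}, and transport through such arrays has been measured \cite{fedorov}. The simplest description attaches a Lindblad reservoir to each end of the chain. One then asks how the interaction changes the stationary current and density profile.

Pi\v{z}orn \cite{pizorn} solved this problem in two cases. Without interaction the bulk profile is flat. With equal reservoirs the steady state is a product state at any interaction. For unequal reservoirs and nonzero interaction he simulated a chain of $16$ sites, with $6$ or $7$ levels per site, and concluded that the profile approaches a straight line as the interaction grows. Later pseudoclassical simulations found a crossover from ballistic to diffusive transport \cite{bychek}; see Ref.~\cite{kolovsky} for a review. We know of no rigorous determination of the profile in the interacting, current-carrying case.

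There are reasons to expect different behavior at strong interaction. The closed chain then relaxes very slowly \cite{carleo,russomanno}, and the associated fragmentation of Hilbert space has been observed \cite{honda}. Many fragmented models with a bath at one end take exponentially long to thermalize \cite{wang}. At high density, Bols and De Roeck \cite{bols} proved asymptotic localization of the closed Bose Hubbard chain, extending work on classical chains \cite{drh}. Their estimates hold in the equilibrium state, and they leave the extension to a nonequilibrium steady state as a plausible but unproved step. Step profiles were found in disordered, localized chains in Ref.~\cite{step}, which also suggested that they should appear at finite size when localization is only asymptotic. Kink profiles with exponentially small currents are known for the maximally driven XXZ chain \cite{benenti,prosen,lenarcic}.

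Here we extend the product solution of Ref.~\cite{pizorn} to unequal reservoirs, asymptotically at strong interaction and high density. The limiting state has a domain wall in the middle, and we obtain upper and lower bounds of the same order on its current. We also treat long chains at a fixed number of levels. All estimates concern the true steady state. The main difficulty is to exclude that this state concentrates on the rare configurations that conduct.

\section{Model}

We consider $n\ge2$ sites and keep $K\ge 2$ levels on each, as in the simulations of Ref.~\cite{pizorn}. Thus
\[
a_j=\sum_{m=0}^{K-2}\sqrt{m+1}\,v_{j,m},\qquad v_{j,m}=\ket{m}\bra{m+1}_j ,
\]
with $n_j=a_j^\dagger a_j$ and $N=\sum_j n_j$. Fock states are labelled by configurations $w=(w_1,\dots,w_n)$. The Hamiltonian is
\begin{equation}
H_{\rm BH}=-t\sum_{j=1}^{n-1}(a_j^\dagger a_{j+1}+a_{j+1}^\dagger a_j)+UV,\qquad
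V=\frac12\sum_j n_j(n_j-1),
\end{equation}
where $t\ne0$ and $U$ has either sign. There is no coherent pumping.

The reservoirs $b=L,R$ act on the sites $1,n$, respectively. The Liouvillian is $\cL=-i[H_{\rm BH},\cdot\,]+\cD_L+\cD_R$ with
\begin{equation}
\cD_b(\rho)=\gamma_b\big(2a_b\rho a_b^\dagger-\{a_b^\dagger a_b,\rho\}\big)
+z_b\gamma_b\big(2a_b^\dagger\rho a_b-\{a_ba_b^\dagger,\rho\}\big).
\end{equation}
Here $\gamma_b>0$ is the loss rate and $z_b>0$ is the ratio of gain to loss. In the notation of Ref.~\cite{pizorn}, $z_b=1/(1+\kappa_b)$. The equilibrium state of one site in contact with reservoir $b$ is $\pi_b\propto\sum_m z_b^m\ket m\bra m$. We denote its mean occupation by $\bar n_b$.

A steady state $\ness$ exists because the dimension is finite. Our results hold for every steady state. The current is
\[
J=J(\ness),\qquad J(\rho)=\tr[N\cD_L(\rho)].
\]
We use the parameters
\begin{equation}
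\ell=\lfloor n/2\rfloor,\qquad A=\log(z_L/z_R),\qquad \theta=KA,\qquad \lambda=K\max_b|\log z_b| .
\end{equation}
Note that $|\theta|\le2\lambda$. High density means that $K$ is large while $\lambda$ is fixed or grows slowly. At fixed $\lambda$ both $\bar n_b$ are of order $K$, and a bias $\theta$ of order one means that their difference is also of order $K$.

Constants $C$ depend only on $t,\gamma_L,\gamma_R$, unless stated otherwise. For $1\le x\le n$ we write
\[
M_x=(ne^\lambda)^{Cx},
\]
where $C$ may increase from one occurrence to the next. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

\section{Method}

\subsection{Liouvillian at strong interaction}

At large $|U|$ we average the rest of $\cL$ over the fast motion generated by $V$, as in the usual secular approximation \cite{davies}. This gives
\begin{equation}
\cL_\infty=-i[H,\cdot\,]+\sum_e\cD_e,\qquad
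H=-t\sum_{j,m}(m+1)\big(v_{j,m}^\dagger v_{j+1,m}+{\rm h.c.}\big).
\label{eq:Linf}
\end{equation}
The Hamiltonian $H$ exchanges neighboring occupations that differ by one. Each channel $e=(b,m)$ has a jump operator $v=v_{b,m}$, rates $\alpha=2\gamma_b(m+1)$ and $\beta=z_b\alpha$, and the dissipator
\[
\cD_e(\rho)=\alpha\big(v\rho v^\dagger-\tfrac12\{v^\dagger v,\rho\}\big)
+\beta\big(v^\dagger\rho v-\tfrac12\{vv^\dagger,\rho\}\big).
\]
The current $J(\rho)$ depends only on the populations $p(w)=\bra w\rho\ket w$. It is unchanged when $\cD_L$ is replaced by $\sum_m\cD_{(L,m)}$.

To keep $U$ finite we work with approximate steady states. A positive definite density matrix $\rho$ is called \emph{$\eta$-stationary} if
\[
\|\cL_\infty\rho\|_1\,(1+\|\log\rho\|)\le\eta .
\]
If $\rho$ and $H$ are simultaneously block diagonal with blocks of dimension at most $d$, we put $\xi=1+\log_2d$.

\begin{lemma}\label{lem:avg}
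Let $|U|\ge2K$ and $\eta=M_1K^2\log|U|/|U|$. For every $\ness$ there are $\eta$-stationary states $\rho^{(1)}$ and $\rho^{(2)}$ with equal populations such that
\[
\|\rho^{(1)}-\ness\|_1\le\eta,\qquad |J(\rho^{(i)})-J|\le\eta .
\]
One can take $\xi\le1+n\log_2K$ for $\rho^{(1)}$ and $\xi\le n^2$ for $\rho^{(2)}$.
\end{lemma}

The proof is in Appendix~\ref{app:A}.

\subsection{Entropy production}

Let $\rho$ be $\eta$-stationary and put $\phi=\sqrt\rho$. We measure the violation of detailed balance at the contacts by
\begin{equation}
\Delta_e=\sqrt\alpha\,v\phi-\sqrt\beta\,\phi v,\qquad
\cE=\sum_e\|\Delta_e\|_2^2,\qquad S=\cE+\eta .
\end{equation}
The first estimate is the standard entropy balance \cite{spohn}, with an error term.

\begin{lemma}\label{lem:ent}
$4\cE\le AJ(\rho)+M_1\eta$.
\end{lemma}

A reservoir can act on the central bond only through a stretch of nearly equal occupations. Let $B_L$ be the set of configurations with $|w_j-w_{j+1}|\le4$ on each of the first $\ell$ bonds. Define $B_R$ in the same way with the last $\ell$ bonds, and put
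\begin{equation}
W=\sum_{w\in B_L}(w_1+1)p(w)+\sum_{w\in B_R}(w_n+1)p(w).
\end{equation}

\begin{lemma}\label{lem:cur}
$|J(\rho)|\le M_1\big(\sqrt{\cE W}+K\eta\big)$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:B}. Cutting the chain at a nonresonant bond is also the idea behind Refs.~\cite{bols,drh}.

The central estimate shows that the boundary quantity $S$ controls the interior, with an explicit power of $K$. Let $p_{>x}$ be the marginal of $p$ on the sites $x+1,\dots,n$. Let $\mathcal C_x$ denote complete dephasing of the first $x$ sites in the Fock basis.

\begin{lemma}\label{lem:loc}
For $1\le x\le n$,
\begin{equation}
\|p-\pi_L^{\otimes x}\otimes p_{>x}\|_1^2+\|\rho-\mathcal C_x\rho\|_1^2\le M_x\,\xi K^xS .
\label{eq:loc}
\end{equation}
The same holds for the last $x$ sites with $\pi_R$. Moreover,
\begin{equation}
W\le M_\ell\big(K^{1-\ell}+\xi KS\big).
\label{eq:W}
\end{equation}
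\end{lemma}

The proof is in Appendix~\ref{app:C}. It follows the strategy of deriving local equilibrium from entropy production \cite{gpv}. Since there is no noise in the bulk, we carry the information inward by commutators with $H$, as in hypocoercivity \cite{villani}. This leads to a classical Dirichlet form with a one-sided constraint, reminiscent of the East model \cite{east}.

\section{Results}

\subsection{High density and finite bias}

Let $\ness'=\ness$ for even $n$. For odd $n$, let $\ness'$ be the state obtained by tracing out the central site.

\begin{theorem}\label{thm:main}
There is $C_0=C_0(t,\gamma_L,\gamma_R)$ such that the following holds with $M=(ne^\lambda)^{C_0n}$. Let $\theta\neq0$, $|U|\ge3$, and
\begin{equation}
K\ge M,\qquad \frac{|U|}{\log|U|}\ge\frac{M K^{\ell+3}}{\theta^2}.
\label{eq:hyp}
\end{equation}
Then every steady state satisfies
\begin{equation}
\big\|\ness'-\pi_L^{\otimes\ell}\otimes\pi_R^{\otimes\ell}\big\|_1\le M|\theta|\sqrt{\frac{\log K}{K}}
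\label{eq:state}
\end{equation}
and
\begin{equation}
M^{-1}K^{-\ell}\le J/\theta\le MK^{-\ell}.
\label{eq:current}
\end{equation}
\end{theorem}

Together with (\ref{eq:sep}) below, Eq.~(\ref{eq:state}) gives the profile
\begin{equation}
\frac{\langle n_j\rangle-\bar n_R}{\bar n_L-\bar n_R}\longrightarrow
\begin{cases}1,& j\le\ell,\\ 0,& j>n-\ell,\end{cases}
\qquad K\to\infty .
\end{equation}
For even $n$ the whole density drop occurs on a single bond.

These limits only require $n(\lambda+\log n)=o(\log K)$, so the length may diverge with $K$. One may also take $z_b<1$ with $K|\log z_b|\to\infty$. The cutoff then lies far above both densities, and $\bar n_b\kappa_b\to1$ as in the untruncated model.

The exponents have a simple interpretation. The left reservoir can change $w_x$ only when $w_1,\dots,w_{x-1}$ are all close to $w_x$. In equilibrium this has probability of order $K^{1-x}$. The nearer reservoir therefore dominates each site, and the middle of the chain limits the current.

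\medskip\noindent\emph{Proof.}
We choose $C_0$ last. By (\ref{eq:hyp}) and $|\theta|\le2\lambda$, Lemma~\ref{lem:avg} applies and gives
\begin{equation}
\eta\le (M_1/M)\,\theta^2K^{-\ell-1}.
\label{eq:eta}
\end{equation}
For both $\rho^{(i)}$, Lemmas~\ref{lem:ent} and \ref{lem:cur} remain true with $J$ in place of $J(\rho)$. In particular,
\begin{equation}
4S\le AJ+M_1\eta .
\label{eq:SJ}
\end{equation}

We first use $\rho^{(2)}$, for which $\xi\le n^2$. Lemma~\ref{lem:cur} and (\ref{eq:W}) give
\begin{equation}
|J|\le M_n\big(\sqrt{SK^{1-\ell}}+\sqrt K\,S+K\eta\big).
\label{eq:JS}
\end{equation}
Inserting this into (\ref{eq:SJ}), with $|A|=|\theta|/K\le2\lambda/K$, we find
\[
S\le M_n\big(|\theta|\sqrt{SK^{-\ell-1}}+K^{-1/2}S+\eta\big).
\]
Since $K\ge M$, the middle term on the right is at most $S/2$ for large $C_0$. Hence $S\le M_n\theta^2K^{-\ell-1}$. Now (\ref{eq:JS}) gives $|J|\le M_n|\theta|K^{-\ell}$.

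For the lower bound, apply (\ref{eq:loc}) from the left with $x=\ell+1$ and from the right with $x=n-\ell\le\ell+1$. Both intervals contain the site $\ell+1$. Comparing the two approximations of its marginal gives
\[
\|\pi_L-\pi_R\|_1^2\le M_nK^{\ell+1}S .
\]
Consider the distributions proportional to $e^{sm/K}$ on $\{0,\dots,K-1\}$, with $|s|\le\lambda$. Each is at least $e^{-\lambda}$ times the uniform distribution. The derivative in $s$ of the mean of $m/K$ is its variance, which is thus at least $e^{-\lambda}(K^2-1)/(12K^2)\ge e^{-\lambda}/16$. Therefore
\begin{equation}
\|\pi_L-\pi_R\|_1\ge|\bar n_L-\bar n_R|/K\ge e^{-\lambda}|\theta|/16 .
\label{eq:sep}
\end{equation}
It follows that $S\ge\theta^2K^{-\ell-1}/M_n$. For large $C_0$, Eqs.~(\ref{eq:eta}) and (\ref{eq:SJ}) then give $AJ\ge S$. This completes the proof of (\ref{eq:current}).

Finally we use $\rho^{(1)}$. By (\ref{eq:SJ}) and the upper bound on $|J|$, it also has $S\le M_n\theta^2K^{-\ell-1}$. For $x=\ell$, the right side of (\ref{eq:loc}) is then at most $M_n\theta^2(\log K)/K$. We apply this from both ends. Up to an error $M_n|\theta|\sqrt{(\log K)/K}$, the state of the $2\ell$ outer sites is diagonal with populations $\pi_L^{\otimes\ell}\otimes\pi_R^{\otimes\ell}$. Since $\|\rho^{(1)}-\ness\|_1\le\eta$, Eq.~(\ref{eq:state}) follows. \hfill$\square$

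\subsection{Fixed cutoff and long chains}

At small bias, high density is not needed to obtain an insulator. The next result includes the cutoffs $K=6,7$ used in Ref.~\cite{pizorn}.

\begin{theorem}\label{thm:long}
Fix $K\ge6$ and $z_L>0$. There are $C,c>0$, depending on $K,z_L,t,\gamma_L,\gamma_R$, with the following property. For each $n$ there is $A_n>0$ such that, for $|A|\le A_n$ and any choice of steady states,
\[
\limsup_{|U|\to\infty}|J|\le C|A|e^{-cn},
\]
and, for $1\le j\le cn/\log n$,
\[
\limsup_{|U|\to\infty}\big(|\langle n_j\rangle-\bar n_L|+|\langle n_{n+1-j}\rangle-\bar n_R|\big)\le C|A|e^{-cn}.
\]
\end{theorem}

Fick's law would give a current of order $|A|/n$, and a linear profile would give deviations of order $|A|(j-1)/n$. Both are excluded for large $n$.

\medskip\noindent\emph{Proof.}
In this proof $C$ may also depend on $K$ and $z_L$. We take $A_n\le1$, so that $\lambda\le C$ and $M_x\le n^{Cx}$. We use $\rho^{(2)}$ and write $o(1)$ for terms that vanish as $|U|\to\infty$.

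The rates are bounded, so $|J|\le C$, and (\ref{eq:SJ}) gives $S\le C|A|+o(1)$. By (\ref{eq:loc}) with $x=n$, we can make $\limsup\|p-\pi_L^{\otimes n}\|_1$ as small as we wish by decreasing $A_n$.

Let $q$ be the probability that two independent occupations with distribution $\pi_L$ differ by at most $4$. Since $K\ge6$, we have $q<1$. Each of $B_L$ and $B_R$ constrains at least $\ell/2$ disjoint bonds, so its probability under $\pi_L^{\otimes n}$ is at most $q^{\ell/2}$. Thus $\limsup W\le3Kq^{\ell/2}$ for small $A_n$.

Lemmas~\ref{lem:ent} and \ref{lem:cur} give $J^2\le n^C|AJ|W+o(1)$. Hence
\[
\limsup|J|\le n^C|A|\,q^{\ell/2},\qquad \limsup S\le n^CA^2q^{\ell/2}.
\]
By (\ref{eq:loc}), $|\langle n_j\rangle-\bar n_L|^2\le n^{Cj}S+o(1)$, and likewise at the right end. For $j\le cn/\log n$ with small $c$ we have $n^{Cj}\le q^{-\ell/4}$, which proves the claim. \hfill$\square$

\section{Conclusion}

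We have shown that at strong interaction and high density the Bose Hubbard chain between unequal reservoirs splits into two equilibrium halves. The error is controlled in trace norm at finite $U$ and finite bias, and the power of $K$ in the current is exact. At fixed cutoff and small bias, the strong interaction limit is an insulator.

Our hypotheses restrict the order of limits. The required interaction grows with the length, and we make no claim about $n\to\infty$ at fixed $U$, where diffusion is expected \cite{bychek}. In particular, our results do not contradict the data of Ref.~\cite{pizorn} at moderate $U$. They show that the trend towards a linear profile does not in general continue to strong interaction. The cutoff in Theorem~\ref{thm:main} may exceed the densities by a diverging factor, but we have not removed it at fixed density. It also remains open whether $A_n$ in Theorem~\ref{thm:long} can be chosen independently of $n$.

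\begin{thebibliography}{99}
\bibitem{ma} R. Ma \emph{et al.}, Nature \textbf{566}, 51 (2019).
\bibitem{fedorov} G. P. Fedorov \emph{et al.}, Phys. Rev. Lett. \textbf{126}, 180503 (2021).
\bibitem{pizorn} I. Pi\v{z}orn, \emph{Bose Hubbard model far from equilibrium}, arXiv:1308.3195.
\bibitem{bychek} A. A. Bychek, P. S. Muraev, D. N. Maksimov, and A. R. Kolovsky, arXiv:1909.06213.
\bibitem{kolovsky} A. R. Kolovsky, arXiv:2604.12409.
\bibitem{carleo} G. Carleo, F. Becca, M. Schir\'o, and M. Fabrizio, Sci. Rep. \textbf{2}, 243 (2012).
\bibitem{russomanno} A. Russomanno, M. Fava, and R. Fazio, arXiv:2005.09892.
\bibitem{honda} K. Honda \emph{et al.}, arXiv:2502.02959.
\bibitem{wang} C. Wang, S. Balasubramanian, Y. Han, E. Lake, X. Chen, and Z.-C. Yang, arXiv:2501.13930.
\bibitem{bols} A. Bols and W. De Roeck, arXiv:1612.04731.
\bibitem{drh} W. De Roeck and F. Huveneers, arXiv:1305.5127.
\bibitem{step} W. De Roeck, A. Dhar, F. Huveneers, and M. Sch\"utz, arXiv:1610.06076.
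\bibitem{benenti} G. Benenti, G. Casati, T. Prosen, and D. Rossini, Europhys. Lett. \textbf{85}, 37001 (2009).
\bibitem{prosen} T. Prosen, arXiv:1106.2978.
\bibitem{lenarcic} Z. Lenar\v{c}i\v{c} and T. Prosen, arXiv:1501.02395.
\bibitem{davies} E. B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974).
\bibitem{spohn} H. Spohn, J. Math. Phys. \textbf{19}, 1227 (1978).
\bibitem{gpv} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. \textbf{118}, 31 (1988).
\bibitem{villani} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202}, no.~950 (2009).
\bibitem{east} J. J\"ackle and S. Eisinger, Z. Phys. B \textbf{84}, 115 (1991).
\bibitem{kp} S. Kwapie\'n and A. Pe{\l}czy\'nski, Studia Math. \textbf{34}, 43 (1970).
\bibitem{hlp} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities} (Cambridge University Press, 1952), Chap.~IX.
\end{thebibliography}

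\appendix

\section{Averaging over the interaction}
\label{app:A}

We prove Lemma~\ref{lem:avg}. Write $\cL=-iU[V,\cdot\,]+\cL_1$. The norm of $\cL_1$ with respect to $\|\cdot\|_1$ is at most $M_1K$. Let $\mathcal U_s(Y)=e^{isV}Ye^{-isV}$, and let $\cP$ be the average of $\mathcal U_s$ over $s\in[0,2\pi]$. The spectrum of $V$ consists of integers, so integration by parts gives
\[
(1-\cP)Y=\frac1{2\pi}\int_0^{2\pi}(s-\pi)\,\mathcal U_s(i[V,Y])\,ds .
\]
Stationarity reads $iU[V,\ness]=\cL_1\ness$. It implies
\[
\|(1-\cP)\ness\|_1\le M_1K/|U|,\qquad \cP\cL_1\ness=0 .
\]

A hop from $j+1$ to $j$ changes $V$ by $w_j-w_{j+1}+1$, and $v_{b,m}$ changes $V$ by $-m$. The average of $\mathcal U_s\cL_1\mathcal U_{-s}$ is therefore the generator (\ref{eq:Linf}), and $\cP\cL_1\cP=\cL_\infty\cP$. Thus
\[
\|\cL_\infty\cP\ness\|_1=\|\cP\cL_1(1-\cP)\ness\|_1\le M_1K^2/|U| .
\]
Put $\varepsilon=K/|U|$ and $\rho^{(1)}=(1-\varepsilon)\cP\ness+\varepsilon K^{-n}\mathbf 1$. Then
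\[
\|\rho^{(1)}-\ness\|_1\le \frac{M_1K}{|U|},\qquad
\|\cL_\infty\rho^{(1)}\|_1\le \frac{M_1K^2}{|U|},\qquad
\|\log\rho^{(1)}\|\le n\log|U| .
\]
The bound on the current follows from $|J(Y)|\le M_1K\|Y\|_1$.

Let $N_m=\sum_j\ket m\bra m_j$ count the sites with occupation $m$. These operators commute with $H$, and each jump changes them by fixed amounts. Hence $\cL_\infty$ commutes with conjugation by $\exp(i\sum_m s_mN_m)$. Let $\rho^{(2)}$ be the average of $\rho^{(1)}$ over these conjugations. It has the same populations, is bounded below by $\varepsilon K^{-n}$, and satisfies $\|\cL_\infty\rho^{(2)}\|_1\le\|\cL_\infty\rho^{(1)}\|_1$. Both $\rho^{(2)}$ and $H$ preserve the joint eigenspaces of the $N_m$, whose dimensions are at most $n!$. This proves the lemma.

\section{Entropy balance and current}
\label{app:B}

\subsection{Proof of Lemma~\ref{lem:ent}}

Let $\varrho_i$ be the eigenvalues of $\rho$, and let $v_{ij}$ be the matrix elements of $v$ in its eigenbasis. For $e=(b,m)$,
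\[
-\tr\big[\cD_e(\rho)(\log\rho-N\log z_b)\big]
=\sum_{i,j}|v_{ij}|^2(\alpha\varrho_j-\beta\varrho_i)\log\frac{\alpha\varrho_j}{\beta\varrho_i}
\ge4\|\Delta_e\|_2^2 ,
\]
because $(a-a')\log(a/a')\ge4(\sqrt a-\sqrt{a'})^2$. The commutator $[H,\rho]$ has zero trace against both $\log\rho$ and $N$. The sum of the left sides over $e$ therefore equals
\[
AJ(\rho)-\tr[(\cL_\infty\rho)\log\rho]+\log z_R\,\tr[N\cL_\infty\rho].
\]
The last two terms are bounded by $(1+n\lambda)\eta$.

\subsection{Proof of Lemma~\ref{lem:cur}}

For Hermitian $X$, direct calculation gives
\[
\tr[X\cD_e(\rho)]={\rm Re}\,\tr\big([X,v]^\dagger(\alpha v\rho-\beta\rho v)\big),\qquad
\alpha v\rho-\beta\rho v=\sqrt\alpha\,\Delta_e\phi+\sqrt\beta\,\phi\Delta_e .
\]
Consequently,
\begin{equation}
|\tr[X\cD_e(\rho)]|\le\|\Delta_e\|_2\Big(\sqrt\alpha\,\|[X,v]\phi\|_2+\sqrt\beta\,\|\phi[X,v]\|_2\Big).
\label{eq:CS}
\end{equation}

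Call two configurations equivalent if a sequence of the exchanges in $H$ connects them. Regard the $n$ entries of a configuration as labelled objects. Two entries can change their relative order only by being exchanged with each other, and so only if their values differ by one. This has two consequences.

(i) If $|w_j-w_{j+1}|\ge4$, no sequence of exchanges starting from $w$ uses the bond $(j,j+1)$. Indeed, before the first use of this bond, the entry at $j$ is either the original one or one that has passed it. Its value is thus within one of $w_j$. The same holds at $j+1$, so the two values differ by at least two.

(ii) The sum $\nu(w)=w_1+\dots+w_\ell$ differs by at most $\ell$ between equivalent configurations. Indeed, equally many entries leave and enter the first $\ell$ sites, at most $\ell$ of each. Every entry that leaves has passed every entry that enters, so their values differ by one.

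Let $F(w)$ be the minimum of $\nu$ over the class of $w$, and let $f=\nu-F$. We regard these functions as diagonal operators. Then $[H,F]=0$, and $0\le f\le\ell$ by (ii). Since only left jumps change $\nu$,
\begin{equation}
J(\rho)=\sum_e\tr[\nu\,\cD_e(\rho)]=\sum_e\tr[f\,\cD_e(\rho)]+\tr[F\cL_\infty\rho].
\label{eq:Jf}
\end{equation}
The last term is at most $nK\eta$ in absolute value.

Suppose that $w$ and $w'$ differ by a jump at site $1$, and that one of them is outside $B_L$. Then both have a gap of at least $4$ on the same bond $(j,j+1)$ with $j\le\ell$. By (i), their classes factorize at this bond. Hence $f$ depends only on the entries to the right of $j$, and $f(w)=f(w')$. The same argument applies to jumps at site $n$, with $B_R$ and a bond $j\ge n-\ell\ge\ell$. It follows that
\[
\sum_e\big(\alpha\|[f,v]\phi\|_2^2+\beta\|\phi[f,v]\|_2^2\big)\le M_1W .
\]
The lemma follows from (\ref{eq:CS}), (\ref{eq:Jf}) and the Cauchy--Schwarz inequality.

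\section{Propagation of equilibrium into the chain}
\label{app:C}

We prove Lemma~\ref{lem:loc} at the left end and write $z=z_L$. The right end is treated by reflection.

\subsection{Commutator with the Hamiltonian}

We first show that
\begin{equation}
I:=\|[H,\phi]\|_2^2\le M_1\xi KS .
\label{eq:I}
\end{equation}
In each common block of $\rho$ and $H$, diagonalize $\phi$ with eigenvalues $0<\phi_1\le\phi_2\le\cdots$. Define a block diagonal Hermitian operator $X$ by
\[
X_{jk}=iH_{jk}\,\frac{\phi_k-\phi_j}{\phi_k+\phi_j}.
\]
Then $\tr(X\,i[H,\rho])=I$ and $\|X\phi\|_2=\|\phi X\|_2\le\sqrt I$.

To bound $\|X\|$, write the fraction as ${\rm sgn}(k-j)(1-\Gamma_{jk})$, where $\Gamma_{jk}=2\min(\phi_j,\phi_k)/(\phi_j+\phi_k)$. The matrix $\Gamma$ is the entrywise product of the positive semidefinite matrices $\min(\phi_j,\phi_k)$ and $2/(\phi_j+\phi_k)$, and it has unit diagonal. Entrywise multiplication by $\Gamma$ is therefore a contraction in operator norm.

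Entrywise multiplication by ${\rm sgn}(k-j)$ has norm at most $\lceil\log_2d\rceil$, the familiar bound for triangular truncation \cite{kp}. To see this, bisect the index set repeatedly. Each generation contributes a direct sum of off-diagonal blocks, whose norm is at most that of the original matrix. Hence
\[
\|X\|\le2\xi\|H\|\le M_1\xi K .
\]

Now apply (\ref{eq:CS}) to $X$. In the terms $Xv\phi$ and $\phi vX$, move $\phi$ next to $X$ using the definition of $\Delta_e$. The bracket in (\ref{eq:CS}) is then at most
\[
\sqrt\alpha\,\big(\|vX\phi\|_2+\|v\phi X\|_2\big)+\sqrt\beta\,\big(\|X\phi v\|_2+\|\phi Xv\|_2\big)+2\|X\|\,\|\Delta_e\|_2 .
\]
We have $\alpha,\beta\le M_1K$, $\sum_ev^\dagger v\le2$ and $\sum_evv^\dagger\le2$. Since $i[H,\rho]=\sum_e\cD_e(\rho)-\cL_\infty\rho$, summation over $e$ gives
\[
I\le M_1\sqrt{K\cE I}+\|X\|(2\cE+\eta).
\]
This implies (\ref{eq:I}).

\subsection{Constrained ladder operators}

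For an operator $E$ that lowers $N$ by $q$, put $\delta(E)=E\phi-z^{q/2}\phi E$. If $E'$ lowers $N$ by $q'$, then
\begin{equation}
\delta(EE')=E\,\delta(E')+z^{q'/2}\delta(E)E',\qquad
\delta(E^\dagger)=-z^{-q/2}\delta(E)^\dagger .
\label{eq:leibniz}
\end{equation}
Fix $0\le m\le K-2$. Let $Q_i$ project site $i$ onto the levels $m$ and $m+1$, and define
\[
G_j=Q_1\cdots Q_{j-1}v_{j,m},\qquad G_0=0,\qquad \delta_{j,m}=\|\delta(G_j)\|_2 .
\]
We claim that
\begin{equation}
\sum_m(m+1)^2\delta_{j,m}^2\le M_x\xi KS\qquad(1\le j\le x).
\label{eq:G}
\end{equation}
For $j=1$ this follows from $\Delta_{(L,m)}=\sqrt{2\gamma_L(m+1)}\,\delta(G_1)$.

For $1\le j<n$, put $P=G_j^\dagger G_j$ and $Z=Pv_{j+1,m}^\dagger$. Then
\begin{equation}
G_j^\dagger[H,P]P=-t(m+1)\big(Z+G_{j-1}^\dagger P\big),\qquad
G_{j+1}^\dagger=Z+G_jZG_j^\dagger .
\label{eq:rec}
\end{equation}
For the first identity, note that $G_j^\dagger P=0$. Only the two exchanges that lower site $j$ from $m+1$ to $m$ contribute to $G_j^\dagger HP$. The second identity follows from $P+G_jPG_j^\dagger=Q_1\cdots Q_j$.

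To use (\ref{eq:rec}) we must estimate $\delta([H,P])$. We call the eigenvalues of $[H,\cdot\,]$ frequencies. All frequencies present in $P$ are bounded in absolute value by
\[
\omega=2|t|n(m+n+1)\le M_1(m+1),
\]
and also $\|[H,P]\|\le\omega$. Indeed, in each joint eigenspace of the level counts $N_k$, some level $k\in\{m+2,\dots,m+n+2\}$ is absent. There $H=H_<+H_>$, where the two terms exchange occupations below and above $k$. The term $H_>$ leaves all entries below $k$ in place, and commutes with $H_<$ and with $P$. Since $2\|H_<\|\le\omega$, both assertions follow.

Let $\Pi_m$ project onto the configurations in which the level $m+1$ occurs. It commutes with $H$, and $\sum_m\Pi_m\le n$. Put
\[
\psi=\phi-(1-\Pi_m)\phi(1-\Pi_m),\qquad h_m=\frac{\|[H,\psi]\|_2}{m+1}.
\]
Then $\|[H,\psi]\|_2^2\le2\|\Pi_m[H,\phi]\|_2^2$, so that
\begin{equation}
\sum_m(m+1)^2h_m^2\le2nI .
\label{eq:h}
\end{equation}
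The operators $P$ and $[H,P]$ are supported in the range of $\Pi_m$. Thus $\delta(P)=[P,\psi]$ and $\delta([H,P])=[[H,P],\psi]$.

Write $\psi=\psi'+\psi''$, where $\psi'$ contains exactly the frequencies of absolute value at most $m+1$. Then $\|\psi''\|_2\le h_m$ and $\|[H,\psi']\|_2\le(m+1)h_m$. The Jacobi identity gives
\[
\delta([H,P])=[H,[P,\psi']]-[P,[H,\psi']]+[[H,P],\psi''] .
\]
Frequencies add under multiplication, so those of $[P,\psi']$ are bounded by $\omega+m+1$. Moreover, $\|[P,\psi']\|_2\le\|\delta(P)\|_2+2h_m$. Therefore
\[
\|\delta([H,P])\|_2\le M_1(m+1)\big(\|\delta(P)\|_2+h_m\big).
\]
Applying (\ref{eq:leibniz}) to $P$ and to (\ref{eq:rec}), we obtain
\[
\delta_{j+1,m}\le M_1\big(\delta_{j,m}+\delta_{j-1,m}+h_m\big).
\]
Iteration gives $\delta_{j,m}\le M_x(\delta_{1,m}+h_m)$ for $j\le x$. Together with (\ref{eq:I}) and (\ref{eq:h}), this proves (\ref{eq:G}).

\subsection{Reduction to a classical inequality}

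Fix $x$. A \emph{flip at level $m$} is a pair $(w,w')$ with $G_j\ket{w'}=\ket w$ for some $j\le x$. It changes site $j$ between $m$ and $m+1$ while every site to its left is at one of these two levels.

Let $P_w$ project onto the configurations that agree with $w$ on the first $x$ sites. We consider two functions $s(w)$, namely
\[
\sqrt{p(w)}=\|\phi\ket w\|\qquad\text{and}\qquad r(w)=\|(1-P_w)\phi\ket w\| .
\]
For a flip we have
\[
\bra w\delta(G_j)=\bra{w'}\phi-\sqrt z\,\bra w\phi G_j,\qquad
\delta(G_j)\ket{w'}=G_j\phi\ket{w'}-\sqrt z\,\phi\ket w .
\]
Since $\|G_j\|\le1$, these identities give, for $s=\sqrt p$,
\[
-\|\delta(G_j)\ket{w'}\|\le s(w')-\sqrt z\,s(w)\le\|\bra w\delta(G_j)\| .
\]
The same bounds hold for $s=r$. To see this, multiply the first identity by $1-P_{w'}$ on the right and the second by $1-P_w$ on the left, and use $G_jP_{w'}=P_wG_j$.

Put $g(w)=z^{-(w_1+\dots+w_x)/2}s(w)$. The prefactor lies between $e^{-\lambda x/2}$ and $e^{\lambda x/2}$. For both choices of $s$, Eq.~(\ref{eq:G}) therefore yields
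\begin{equation}
D:=\sum_{\rm flips}(m+1)^2\big(g(w')-g(w)\big)^2\le M_x\xi KS .
\label{eq:D}
\end{equation}

We write configurations as words. Let $k^j$ denote $j$ repetitions of the level $k$, and let $T=K-1$. For $j\le x$ and a word $y$ of length $n-j$, put
\[
b_j(y)=\sum_m(m+1)^2\big(g((m+1)^jy)-g(m^jy)\big)^2 .
\]
A uniform block of length $j$ is raised by one level through $j$ flips, and different pairs $(m,y)$ use different flips. Hence $\sum_yb_j(y)\le jD$. We also have
\begin{equation}
(k+1)\big(g(k^jy)-g(T^jy)\big)^2\le2b_j(y),\qquad
\sum_k\big(g(k^jy)-g(T^jy)\big)^2\le4b_j(y).
\label{eq:hardy}
\end{equation}
The first bound is the Cauchy--Schwarz inequality with $\sum_{m\ge k}(m+1)^{-2}\le2/(k+1)$. The second is the dual Hardy inequality $\sum_{k\ge1}(\sum_{i\ge k}a_i/i)^2\le4\sum_{i\ge1}a_i^2$ \cite{hlp}.

Define
\[
\Phi_j=\sum_{u,y}\big(g(uy)-g(T^jy)\big)^2,\qquad \Phi_0=0,
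\]
where $u$ runs over all words of length $j$. Write $u=u'k$ and compare successively
\[
u'ky\ \to\ T^{j-1}ky\ \to\ k^jy\ \to\ T^jy .
\]
The first step is controlled by $\Phi_{j-1}$. The other two are controlled by the two bounds in (\ref{eq:hardy}), each counted $K^{j-1}$ times because of the sum over $u'$. Thus
\[
\sqrt{\Phi_j}\le\sqrt{\Phi_{j-1}}+(\sqrt2+2)\sqrt{jK^{j-1}D},
\]
and consequently
\begin{equation}
\Phi_x\le12x^3K^{x-1}D\le M_x\xi K^xS .
\label{eq:Phi}
\end{equation}

\subsection{Populations and coherences}

Take $s=\sqrt p$. For $u$ of length $x$, put $\tilde p(uy)=z^{u_1+\dots+u_x}g(T^xy)^2$. Then $\tilde p=\pi_L^{\otimes x}\otimes\tilde p_{>x}$ and
\[
\tau^2:=\sum_w\big(\sqrt{p(w)}-\sqrt{\tilde p(w)}\big)^2\le e^{\lambda x}\Phi_x .
\]
By the Cauchy--Schwarz inequality, $\|p-\tilde p\|_1\le\tau(2+\tau)$, and the same bound holds for the marginals. Hence
\[
\|p-\pi_L^{\otimes x}\otimes p_{>x}\|_1\le\min\{2,\,2\tau(2+\tau)\}\le6\tau .
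\]
With (\ref{eq:Phi}), this bounds the first term in (\ref{eq:loc}).

Next take $s=r$. The projector $P_*$ onto the prefix $T^x$ equals $\prod_{j\le x}G_j^\dagger G_j$ at level $m=K-2$. By (\ref{eq:leibniz}) and (\ref{eq:G}),
\[
\sum_yr(T^xy)^2=\|(1-P_*)\phi P_*\|_2^2\le\|\delta(P_*)\|_2^2\le M_x\xi S/K .
\]
Together with (\ref{eq:Phi}), this gives
\[
\|\phi-\mathcal C_x\phi\|_2^2=\sum_wr(w)^2\le M_x\xi K^xS .
\]
Now $\|\rho-(\mathcal C_x\phi)^2\|_1\le2\|\phi-\mathcal C_x\phi\|_2$, and $(\mathcal C_x\phi)^2$ is invariant under $\mathcal C_x$. Thus $\|\rho-\mathcal C_x\rho\|_1\le4\|\phi-\mathcal C_x\phi\|_2$, which completes the proof of (\ref{eq:loc}).

\subsection{Weight of the conducting configurations}

Take $s=\sqrt p$ and $x=\ell$. Write $w\in B_L$ as $w=uky$, where $u$ has length $\ell$ and $k=w_{\ell+1}$. For given $k$ there are at most $9^\ell$ choices of $u$. All entries of $u$ are within $4\ell$ of $k$, so $w_1+1\le(4\ell+1)(k+1)$.

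Connect $u$ to $k^\ell$ as follows. Move the first site to the level $w_2$, then move the first two sites to the level $w_3$, and continue up to the block of length $\ell$. This takes at most $4\ell^2$ flips. Their levels $m$ satisfy $k+1\le(4\ell+1)(m+1)$. If $D(ky)$ is the part of $D$ with suffix $ky$, it follows that
\[
(k+1)\big(g(uky)-g(k^\ell ky)\big)^2\le M_1D(ky).
\]
We combine this with the first bound in (\ref{eq:hardy}) and sum over $u$, $k$ and $y$. The result is
\[
\sum_{w\in B_L}(w_1+1)p(w)\le M_\ell\Big(D+K\sum_{k,y}g(T^\ell ky)^2\Big).
\]
Finally, normalization of $p$ and (\ref{eq:Phi}) give
\[
K^\ell\sum_{k,y}g(T^\ell ky)^2\le2\sum_wg(w)^2+2\Phi_\ell\le2e^{\lambda\ell}+24\ell^3K^{\ell-1}D .
\]
The contribution of $B_L$ to $W$ is therefore at most $M_\ell(K^{1-\ell}+D)$. Using (\ref{eq:D}) and the reflected estimate for $B_R$, we obtain (\ref{eq:W}). This completes the proof of Lemma~\ref{lem:loc}.

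\end{document}
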